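\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amstext,amsfonts,amsmath}

\newtheoremstyle{theorem}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
     {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{#3}}
\theoremstyle{theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}[1]{\varrho(#1)}
\newcommand{\cl}[2][X]{\mathrm{cl}_{#1}\!\left(#2\right)}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dom}{\mathrm{dom}}

\title{Remote Points and the Countable Chain Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

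\begin{document}

\begin{abstract}
We construct in ZFC a compact ccc space $K$ such that $\omega\times K$ has no remote points. This answers a question of A. Dow, the first problem in \emph{Open Problems in Topology}. In fact, every Tychonoff space is an open perfect image of a space that has the same cellularity and no remote points. Under GCH the space $K$ has weight $\omega_3$, which is the least possible. We also answer the third problem on Dow's list in ZFC: $\kappa\times X$ has remote points whenever $\kappa\geq2^{\pi w(X)}$. Finally, $K$ satisfies the $\sigma$-bounded chain condition, and we show that this cannot be improved in ZFC to carrying a strictly positive measure: if $V=L$, then every non-pseudocompact space with such a measure has remote points.
\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are non-empty and Tychonoff, and $X^\ast=\beta X-X$ is the \v Cech-Stone remainder of $X$. The \emph{remote points} of $X$ are the points of $X^\ast$ that lie outside $\cl[\beta X]{N}$ for every nowhere dense $N\subset X$. They form a subspace $\R{X}$ of $X^\ast$. Fine and Gillman \cite{finegillman} introduced these points and constructed them under CH, and van Douwen \cite{vd} used them to give explicit reasons for the non-homogeneity of remainders such as $\mathbb{Q}^\ast$.

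Hern\'andez-Guti\'errez, Hru\v s\'ak and Tamariz-Mascar\'ua \cite{hht} studied the topological type of $\R{X}$. They work with metrizable spaces, where remote points are known to be plentiful, and they point to existence as probably the main problem of the subject. That is the problem we take up here:

\begin{quote}
$(\ast)$ Which spaces $X$ satisfy $\R{X}\neq\emptyset$?
\end{quote}

A pseudocompact space has no remote points \cite{dowseparable}. Van Douwen \cite{vd} and Chae and Smith \cite{chaesmith} proved that a non-pseudocompact space of countable $\pi$-weight does have them, and van Douwen and van Mill \cite{vdvm} found non-compact, $\sigma$-compact spaces that do not. The countable chain condition (ccc) has been the natural candidate for a general sufficient condition. For instance, $\omega\times{}^\kappa2$ has remote points for every $\kappa$ \cite{dowproducts}. The other main results on ccc spaces are the following; see \cite{bardylasupina} for a recent account.

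\begin{thm}\cite{dowpiweight}\label{thmdow}
Every non-pseudocompact ccc space of $\pi$-weight at most $\omega_1$ has a remote point.
\end{thm}

\begin{thm}\cite{browndow}\label{thmbrowndow}
Under CH, every non-pseudocompact ccc space of $\pi$-weight at most $\omega_2$ has a remote point.
\end{thm}

\begin{thm}\cite{dowseparable}\label{thmsacks}
After adding $\omega_2$ side-by-side Sacks reals to a model of CH, there is a separable non-pseudocompact space with no remote points.
\end{thm}

These theorems leave open the following question, which is Problem 1 of \emph{Open Problems in Topology}.

\begin{ques}\cite{dowquestions}\label{quesccc}
Is there, in ZFC, a non-pseudocompact ccc space with no remote points?
\end{ques}

Dow suggested that if there is no such example, then $V=L$ should give remote points for all these spaces, and he expected CH to be enough for weights below $\aleph_\omega$. Problem 3 of the same list asks whether a lack of remote points can always be repaired by taking many copies of the space. (Cardinals carry the discrete topology.)

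\begin{ques}\cite{dowquestions}\label{quessum}
Given a compact space $X$, is there a cardinal $\kappa$ such that $\kappa\times X$ has remote points?
\end{ques}

Dow and Peters \cite{dowpeters} obtained a positive answer assuming that $2^\kappa=\kappa^+$ for arbitrarily large $\kappa$. In ZFC, Peters \cite{peters} showed that ${}^\omega\kappa\times X$ has remote points for all sufficiently large $\kappa$.

We answer both questions affirmatively in ZFC. Section \ref{tools} collects the known facts that we use. Section \ref{triangles} builds spaces from graphs with labelled triangles and shows that their cellularity does not depend on the labels. In Section \ref{noremote} we choose the labels so as to exclude remote points. Section \ref{sums} deals with Question \ref{quessum} and Section \ref{measures} with spaces that carry measures.

Our main results are Theorems \ref{thmpreimage} and \ref{thmproduct}. By the first, every space is an open perfect image of a space with the same cellularity and no remote points. By the second, for every infinite $\kappa$ there is a compact ccc space $K$ with $\R{\kappa\times K}=\emptyset$. Under GCH the example for $\kappa=\omega$ has weight $\omega_3$, so Theorem \ref{thmbrowndow} is sharp. In the other direction, Theorem \ref{thmsum} gives $\R{\kappa\times X}\neq\emptyset$ for every space $X$ and every $\kappa\geq2^{\pi w(X)}$.

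Our compact spaces even satisfy the $\sigma$-bounded chain condition. For the stronger property of carrying a strictly positive measure the situation is different: both of Dow's predictions hold for spaces with this property (Corollary \ref{coromeasure}).

\section{Basic Tools}\label{tools}

Our topological terminology is that of \cite{eng}. The cellularity $c(X)$, the weight $w(X)$ and the $\pi$-weight $\pi w(X)$ are taken to be infinite. We write ${}^AB$ for the set of functions from $A$ to $B$ and $\dd$ for the dominating number. ``Countable'' includes finite.

If $\B$ is a $\pi$-base of $X$, $N\subset X$ is nowhere dense and $U\subset X$ is open and non-empty, then some member of $\B$ is completely separated from $N\cup(X-U)$. This follows from complete regularity and will be used without mention. We will obtain remote points from the standard criterion behind the constructions in \cite{chaesmith} and \cite{vd}.

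\begin{lemma}\label{criterion}
Let $\{U_i:i\in I\}$ be a locally finite family of open subsets of $X$. For each nowhere dense $N\subset X$ and each $i\in I$, let $W(N,i)$ be a set that is completely separated from $N\cup(X-U_i)$. Assume that for all nowhere dense sets $N_1,\dots,N_m$ there are infinitely many $i\in I$ with $W(N_1,i)\cap\dots\cap W(N_m,i)\neq\emptyset$. Then $\R{X}\neq\emptyset$.
\end{lemma}
\begin{proof}
The sets $\bigcup\{W(N,i):i\in I-J\}$, with $N$ nowhere dense and $J$ finite, have the finite intersection property. Let $p\in\beta X$ be in the closure of each of them. Local finiteness implies that $p\notin X$. Given $N$, choose continuous functions $g_i:X\to[0,1]$ equal to $1$ on $W(N,i)$ and to $0$ on $N\cup(X-U_i)$. Then $g=\sup_ig_i$ is continuous, $g$ vanishes on $N$ and $\beta g(p)=1$. Hence $p\notin\cl[\beta X]{N}$.
\end{proof}

An indexed family $\{v_i:i\in I\}$ is a \emph{$\Delta$-system with root $r$} if $r\subset v_i$ for all $i$ and $v_i\cap v_j=r$ whenever $i\neq j$. We need the usual $\Delta$-system lemma and its finite version from \cite{erdosrado}.

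\begin{propo}\label{delta}
The following hold for indexed families.
\begin{itemize}
\item[$(a)$] If $\tau$ is regular and uncountable, then among any $\tau$ finite sets there are $\tau$ that form a $\Delta$-system.
\item[$(b)$] For all $n,m<\omega$ there is $k<\omega$ such that among any $k$ sets of size at most $n$ there are $m$ that form a $\Delta$-system.
\end{itemize}
\end{propo}

The next result is due to Engelking and Kar\l owicz; see also \cite[\S3]{comfortneg}.

\begin{propo}\cite{engkar}\label{independent}
Let $\lambda$ and $\theta$ be infinite cardinals with $\theta^\lambda=\theta$. There are functions $h_\gamma:\theta\to\lambda$, for $\gamma<2^\theta$, with the following property. If $q$ is a partial function from $2^\theta$ to $\lambda$ and $|q|\leq\lambda$, then there is $i<\theta$ such that $h_\gamma(i)=q(\gamma)$ for all $\gamma\in\dom(q)$.
\end{propo}

Lastly, we record a consequence of Maharam's theorem. Let $\nu$ be the usual product measure on ${}^\kappa2$. The Baire subsets of ${}^\kappa2$ are the preimages of Borel sets under the projections onto ${}^a2$, with $a\subset\kappa$ countable.

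\begin{propo}\label{maharam}
Let $\mu$ be a finitely additive probability measure on an algebra of sets $\mathcal{A}$ and let $\kappa\geq|\mathcal{A}|$ be infinite. There are Baire sets $\widehat{W}\subset{}^\kappa2$, for $W\in\mathcal{A}$, such that for all $W_1,\dots,W_m\in\mathcal{A}$,
$$
\nu(\widehat{W}_1\cap\dots\cap\widehat{W}_m)=\mu(W_1\cap\dots\cap W_m).
$$
\end{propo}
\begin{proof}
The measure $\mu$ induces a Radon probability measure on the Stone space of $\mathcal{A}$, whose measure algebra has Maharam type at most $\kappa$. Such an algebra has a measure-preserving embedding into the measure algebra of $\nu$ \cite[\S332]{fremlin}. Let $\widehat{W}$ be a Baire set representing the image of $W$.
\end{proof}

\section{Triangles and Cellularity}\label{triangles}

A \emph{graph} is a pair $G=(V,E)$ with $\emptyset\neq E\subset[V]^2$. A \emph{triangle} of $G$ is a set of three edges of the form $[v]^2\subset E$, where $v\in[V]^3$. For a space $Y$, let $C^+(Y)$ be the set of continuous functions from $Y$ to $(0,1]$. A \emph{labelling} $e$ assigns a function $e_T\in C^+(Y)$ to each triangle $T$.

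\begin{defi}\label{defZ}
Given a space $Y$, a graph $G=(V,E)$ and a labelling $e$, let $Z(Y,G,e)$ be the subspace of $Y\times{}^E[0,1]$ consisting of the pairs $(y,x)$ such that
$$
\min\{x(s):s\in T\}\leq e_T(y)\quad\text{for every triangle }T.
$$
\end{defi}

In this section $Y$, $G$ and $e$ are arbitrary and $Z=Z(Y,G,e)$. Let $\pr:Z\to Y$ be the projection, and for $s\in E$ put
$$
N_s=\{(y,x)\in Z:x(s)=0\}.
$$
The set $Z$ is closed in $Y\times{}^E[0,1]$ and contains $Y\times\{0\}$. If $(y,x)\in Z$ and $0\leq x'\leq x$ coordinatewise, then $(y,x')\in Z$.

We first describe a $\pi$-base of $Z$. Let $\J$ be the countable family of all intervals $(a,b)$ with rational endpoints $0<a<b<1$. A \emph{condition} is a triple $q=(U,v,\sigma)$ such that
\begin{itemize}
\item[$(i)$] $U\subset Y$ is open and non-empty, $v\subset V$ is finite and $\sigma:E\cap[v]^2\to\J$,
\item[$(ii)$] every triangle $T\subset[v]^2$ has an edge $s$ with $\sup\sigma(s)\leq e_T(y)$ for all $y\in U$.
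\end{itemize}
A condition determines the open set
$$
O(q)=\{(y,x)\in Z:y\in U\text{ and }x(s)\in\sigma(s)\text{ for all }s\in\dom(\sigma)\}.
$$

\begin{lemma}\label{pibase}
Let $O\subset Z$ be open, $(y,x)\in O$ and $s_0\in E$. There is a condition $q=(U,v,\sigma)$ with $y\in U$, $s_0\subset v$ and $O(q)\subset O$.
\end{lemma}
\begin{proof}
Take a basic neighborhood of $(y,x)$ in $Z$ that is contained in $O$. We may assume that it is given by an open set $U_0\subset Y$ and open sets $I_s\subset[0,1]$ for $s\in E\cap[v]^2$, where $v$ is finite and $s_0\subset v$. Choose $\delta>0$ such that $\delta\leq e_T(y)$ for each of the finitely many triangles $T\subset[v]^2$.

For $s\in E\cap[v]^2$ choose $\sigma(s)\in\J$ contained in $I_s$, in such a way that $\sup\sigma(s)<x(s)$ if $x(s)>0$ and $\sup\sigma(s)<\delta$ if $x(s)=0$. Each triangle $T\subset[v]^2$ has an edge $s$ with $x(s)\leq e_T(y)$, and for this edge $\sup\sigma(s)<e_T(y)$. By continuity, these finitely many inequalities remain true on an open neighborhood $U\subset U_0$ of $y$. The triple $(U,v,\sigma)$ is the required condition.
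\end{proof}

The next lemma is the reason for indexing the coordinates by edges. When graphs are glued along a common induced subgraph, no new triangle appears, so no new label has to be respected.

\begin{lemma}\label{amalgamation}
Let $m\geq1$ and let $q_i=(U_i,v_i,\sigma_i)$, for $i<m$, be conditions. Assume that $\{v_i:i<m\}$ is a $\Delta$-system with root $r$ and that the functions $\sigma_i$ agree on $E\cap[r]^2$. Then
$$
\pr\Big[\bigcap_{i<m}O(q_i)\Big]=\bigcap_{i<m}U_i.
$$
In particular, $\pr[O(q)]=U$ for every condition $q=(U,v,\sigma)$.
\end{lemma}
\begin{proof}
One inclusion is clear. For the other, let $y\in\bigcap_{i<m}U_i$. By hypothesis $\sigma=\bigcup_{i<m}\sigma_i$ is a function. Let $x(s)$ be the midpoint of $\sigma(s)$ if $s\in\dom(\sigma)$, and let $x(s)=0$ for all other $s\in E$. We only have to check that $(y,x)\in Z$.

Let $T$ be a triangle. If some edge of $T$ is not in $\dom(\sigma)$, then $\min\{x(s):s\in T\}=0$. So assume that $T\subset\dom(\sigma)$. Then any two vertices of $T$ lie in a common $v_i$. If all three vertices are in $r$, then $T\subset[v_0]^2$. Otherwise some vertex belongs to $v_i-r$ for some $i$. It belongs to no other $v_j$, so the two remaining vertices are also in $v_i$. In both cases $T\subset[v_i]^2$ for some $i$, and clause $(ii)$ for $q_i$ gives $s\in T$ with $x(s)\leq e_T(y)$.
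\end{proof}

By Lemmas \ref{pibase} and \ref{amalgamation}, the sets $O(q)$ are non-empty and form a $\pi$-base of $Z$.

\begin{propo}\label{structure}
For any $Y$, $G$ and $e$,
\begin{itemize}
\item[$(a)$] $\pr:Z\to Y$ is an open and perfect surjection,
\item[$(b)$] each $N_s$ is closed and nowhere dense in $Z$,
\item[$(c)$] $c(Z)=c(Y)$.
\end{itemize}
\end{propo}
\begin{proof}
The map $\pr$ is onto, and it is perfect because $Z$ is closed in the product of $Y$ with a compact space. Let $O\subset Z$ be open and $y\in\pr[O]$. The two lemmas give a condition $q=(U,v,\sigma)$ with $y\in U=\pr[O(q)]\subset\pr[O]$. This proves $(a)$.

Clearly $N_s$ is closed. By Lemma \ref{pibase}, each non-empty open set contains a set $O(q)$ where $q=(U,v,\sigma)$ and $s\subset v$. Since $0\notin\sigma(s)$, this set misses $N_s$. This proves $(b)$.

Since $\pr$ is onto, $c(Y)\leq c(Z)$. Let $\tau=c(Y)^+$ and consider $\tau$ conditions $q_i=(U_i,v_i,\sigma_i)$. By Proposition \ref{delta} we may assume that the sets $v_i$ form a $\Delta$-system with root $r$. As $\J$ is countable, we may also assume that the $\sigma_i$ agree on $E\cap[r]^2$. There are $i\neq j$ with $U_i\cap U_j\neq\emptyset$, and then $O(q_i)\cap O(q_j)\neq\emptyset$ by Lemma \ref{amalgamation}. Thus $c(Z)\leq c(Y)$.
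\end{proof}

More can be said when $Y$ is a point. A cardinal $\tau$ is a \emph{caliber} of a space if among any $\tau$ non-empty open sets there are $\tau$ with a common point. A space satisfies the \emph{$\sigma$-bounded chain condition} of Horn and Tarski \cite{horntarski} if its non-empty open sets can be covered by families $\mathcal{O}_n$, for $n<\omega$, such that for each $n$ there is a finite bound on the sizes of the pairwise disjoint subfamilies of $\mathcal{O}_n$. This implies the ccc.

\begin{propo}\label{fibers}
If $Y$ is a single point, then $Z$ is a continuum that satisfies the $\sigma$-bounded chain condition, and every regular uncountable cardinal is a caliber of $Z$.
\end{propo}
\begin{proof}
Here $Z$ is a closed subset of a cube that contains the segment from $0$ to any of its points, so it is a continuum.

Write $\J=\{J_n:n<\omega\}$. Let $\mathcal{O}_n$ consist of the open sets that contain $O(q)$ for some condition $q=(Y,v,\sigma)$ such that $|v|\leq n$ and $\sigma$ takes values in $\{J_0,\dots,J_n\}$. Every non-empty open set is in some $\mathcal{O}_n$. Let $k$ be given by Proposition \ref{delta}$(b)$ for $n$ and $m=(n+1)^{n^2}+1$. Among any $k$ conditions of the kind just described there are $m$ whose vertex sets form a $\Delta$-system. Two of these agree on the edges inside the root, and their open sets meet by Lemma \ref{amalgamation}. So $\mathcal{O}_n$ does not contain $k$ pairwise disjoint sets.

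Now let $\tau$ be regular and uncountable and let $O_i$, for $i<\tau$, be non-empty open sets. Choose conditions $q_i$ with $\cl[Z]{O(q_i)}\subset O_i$. Thin them out as in the proof of Proposition \ref{structure}$(c)$. By Lemma \ref{amalgamation}, the $\tau$ remaining sets $O(q_i)$ have the finite intersection property. By compactness, the corresponding $O_i$ have a common point.
\end{proof}

\section{Spaces with no Remote Points}\label{noremote}

A remote point of $Z(Y,G,e)$ has, for each edge $s$, a neighborhood that stays away from $N_s$. We will choose the labels so that, however these neighborhoods are selected, three of them have empty intersection. For this we use an elementary guessing lemma, in the spirit of the Sierpi\'nski-Kuratowski characterization of the alephs \cite{kuratowski}.

\begin{lemma}\label{guessing}
Let $P$ be an infinite set. There are a graph $G=(V,E)$ with $|E|=2^{2^{|P|}}$ and functions $g_T:T\to P$, one for each triangle $T$ of $G$, such that every function $f:E\to P$ extends some $g_T$.
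\end{lemma}
\begin{proof}
Let $A=P$, $B={}^AP$ and $C={}^{A\times B}P$, regarded as disjoint sets. Let $G$ be the complete tripartite graph with parts $A$, $B$ and $C$. Each triangle $T$ has vertices $a\in A$, $b\in B$ and $c\in C$, and we put
$$
g_T(\{a,b\})=c(a,b),\qquad g_T(\{a,c\})=b(a),\qquad g_T(\{b,c\})=a.
$$
Let $f:E\to P$. First define $c\in C$ by $c(a',b')=f(\{a',b'\})$ for all $a'\in A$ and $b'\in B$. Next define $b\in B$ by $b(a')=f(\{a',c\})$ for all $a'\in A$. Finally let $a=f(\{b,c\})$. If $T$ is the triangle with vertices $a$, $b$ and $c$, then $f$ extends $g_T$.
\end{proof}

Call $P\subset C^+(Y)$ \emph{coinitial} if for each $u\in C^+(Y)$ there is $u'\in P$ with $u'(y)<u(y)$ for all $y\in Y$. Coinitial sets are infinite, and $C^+(Y)$ itself is coinitial.

\begin{propo}\label{covering}
Let $P\subset C^+(Y)$ be coinitial and let $G$ and the functions $g_T$ be given by Lemma \ref{guessing}. Let $e_T$ be the pointwise minimum of the three functions $g_T(s)$, for $s\in T$, and let $Z=Z(Y,G,e)$. Then
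$$
\beta Z=\bigcup\{\cl[\beta Z]{N_s}:s\in E\}.
$$
\end{propo}
\begin{proof}
Assume that $p\in\beta Z$ is not in this union. For each $s\in E$ choose a continuous function $\phi_s:\beta Z\to[0,1]$ that equals $1$ on $N_s$ and vanishes on an open neighborhood $W_s$ of $p$. The function $\psi_s(y,x)=x(s)+\phi_s(y,x)$ is continuous and strictly positive on $Z$. Since the fibers of $\pr$ are compact, we can define
$$
u_s(y)=\min\{\psi_s(z):z\in\pr^\leftarrow(y)\},
$$
and $0<u_s(y)\leq\psi_s(y,0)=1$. For each real number $t$ we have
$$
\{y:u_s(y)<t\}=\pr[\{z:\psi_s(z)<t\}],\qquad\{y:u_s(y)\leq t\}=\pr[\{z:\psi_s(z)\leq t\}].
$$
By Proposition \ref{structure}$(a)$ the first set is open and the second is closed. Hence $u_s\in C^+(Y)$.

Choose $f(s)\in P$ strictly below $u_s$. By Lemma \ref{guessing} there is a triangle $T$ such that $f$ extends $g_T$. The set $\bigcap\{W_s:s\in T\}$ is a neighborhood of $p$, so it contains a point $(y,x)\in Z$. For each $s\in T$,
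$$
x(s)=\psi_s(y,x)\geq u_s(y)>f(s)(y)=g_T(s)(y)\geq e_T(y).
$$
This contradicts Definition \ref{defZ}.
\end{proof}

Propositions \ref{structure} and \ref{covering} together give our first main result.

\begin{thm}\label{thmpreimage}
For every space $Y$ there are a space $Z$ and an open and perfect surjection $Z\to Y$ such that $c(Z)=c(Y)$ and $\R{Z}=\emptyset$.
\end{thm}

Any non-pseudocompact ccc space $Y$ now yields an answer to Question \ref{quesccc}. When $Y$ is discrete we can also arrange for the example to be a product.

\begin{thm}\label{thmproduct}
For every infinite cardinal $\kappa$ there is a continuum $K$ such that
\begin{itemize}
\item[$(a)$] $K$ satisfies the $\sigma$-bounded chain condition and has every regular uncountable cardinal as a caliber, and
\item[$(b)$] $\R{\kappa\times K}=\emptyset$.
\end{itemize}
If $\kappa=\omega$, then $K$ can be taken of weight at most $2^{2^{\dd}}$.
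\end{thm}
\begin{proof}
Let $P\subset C^+(\kappa)$ be coinitial. If $\kappa=\omega$ we take $|P|=\dd$, using the functions $1/(d+1)$ with $d$ in a family that is cofinal in ${}^\omega\omega$ under the pointwise order. Let $Z=Z(\kappa,G,e)$ be as in Proposition \ref{covering}. Put
$$
K_\alpha=\{x:(\alpha,x)\in Z\}\qquad\text{and}\qquad K=\prod_{\alpha<\kappa}K_\alpha.
$$
Then $w(K)\leq\kappa\cdot2^{2^{|P|}}$.

Let $G'$ be the disjoint union of $\kappa$ copies of $G$, and label the $\alpha$-th copy of a triangle $T$ with the constant $e_T(\alpha)$. Every triangle of $G'$ lies in a single copy, so this defines a labelling $e'$ and $K$ is homeomorphic to $Z(\{0\},G',e')$. By Proposition \ref{fibers}, $K$ is a continuum that satisfies $(a)$.

Define $h:\kappa\times K\to Z$ by $h(\alpha,k)=(\alpha,k(\alpha))$. This map is continuous, open and closed. In particular each $h^\leftarrow[N_s]$ is nowhere dense. Let $p\in\beta(\kappa\times K)$ and choose $s$ with $\beta h(p)\in\cl[\beta Z]{N_s}$. We claim that $p$ is in the closure of $h^\leftarrow[N_s]$. If not, $p$ is in the closure of a closed set $F\subset\kappa\times K$ that misses $h^\leftarrow[N_s]$. Then $h[F]$ and $N_s$ are disjoint closed subsets of $Z$ and both have $\beta h(p)$ in their closure. This is impossible because $Z$, being a direct sum of compact spaces, is normal. So $(b)$ holds.
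\end{proof}

Thus $\omega\times K$ is a locally compact, $\sigma$-compact, non-compact ccc space with no remote points. Its weight shows that $\omega_2$ cannot be replaced by $\omega_3$ in Theorem \ref{thmbrowndow}.

\begin{coro}\label{coroweight}
Assume that $2^{2^\cont}=\omega_3$, as is the case under GCH. Then $\omega_3$ is both the least weight and the least $\pi$-weight of a non-pseudocompact ccc space with no remote points.
\end{coro}
\begin{proof}
Theorem \ref{thmproduct} gives an example of weight at most $\omega_3$. The hypothesis implies CH, so every example has $\pi$-weight at least $\omega_3$ by Theorem \ref{thmbrowndow}.
\end{proof}

Gates \cite{gates} proved that a closed irreducible map onto a normal space induces a homeomorphism of the spaces of remote points. In \cite[Section 3]{hht} this is used to pass from metrizable spaces to paracompact $M$-spaces with a $\sigma$-locally finite $\pi$-base. The ccc cannot take the place of the hypothesis on the $\pi$-base.

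\begin{ex}\label{exQ}
There is a $\sigma$-compact, nowhere locally compact, paracompact $M$-space that is ccc and has no remote points.
\end{ex}
\begin{proof}
Apply Theorem \ref{thmpreimage} to $Y=\mathbb{Q}$. A perfect preimage of $\mathbb{Q}$ is a $\sigma$-compact, paracompact $M$-space. Since the map is open, a compact set with non-empty interior in $Z$ would project onto such a set in $\mathbb{Q}$, and there is none.
\end{proof}

\begin{remark}
The examples of \cite{vdvm} have the further property that each point of the \v Cech-Stone compactification is in the closure of two disjoint open sets. So do ours. For $s\in E$ and $j\in2$ let $H_j$ be the set of $(y,x)\in Z$ with $x(s)>0$ and $(-1)^j\sin(1/x(s))>0$. Consider a basic neighborhood of a point of $N_s$ whose $s$-th factor is $[0,\delta)$. It contains a point outside $N_s$, and by lowering the $s$-th coordinate of that point we see that it meets both $H_0$ and $H_1$. Hence $N_s\subset\cl[Z]{H_0}\cap\cl[Z]{H_1}$, and Proposition \ref{covering} applies. For $\kappa\times K$, take preimages under the open map $h$.
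\end{remark}

\section{Large Discrete Factors}\label{sums}

By Theorem \ref{thmproduct}, no single cardinal $\kappa$ answers Question \ref{quessum} for all compact ccc spaces. We now show that a suitable $\kappa$ exists once the space is given. The proof is a recursion that uses up a family of independent functions, a technique that goes back to Kunen \cite{kunen}.

\begin{thm}\label{thmsum}
Let $X$ be any space and let $\kappa\geq2^{\pi w(X)}$. Then $\R{\kappa\times X}\neq\emptyset$.
\end{thm}
\begin{proof}
Let $\lambda=\pi w(X)$ and $\theta=2^\lambda$. Let $\B=\{B_\xi:\xi<\lambda\}$ be a $\pi$-base of $X$, listed with repetitions if necessary. There are at most $(2^\lambda)^\theta=2^\theta$ sequences $\langle\D(i):i<\theta\rangle$ in which each $\D(i)$ is a $\pi$-base contained in $\B$. List them as $\{\D_\alpha:\alpha<2^\theta\}$. We will choose sets $W_\alpha(i)\in\D_\alpha(i)$ such that
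$$
S_F=\Big\{i<\theta:\bigcap_{\alpha\in F}W_\alpha(i)\neq\emptyset\Big\}
$$
is infinite for every finite $F\subset2^\theta$. The empty intersection is understood to be $X$.

This is enough. Indeed, given a nowhere dense $N\subset\kappa\times X$ and $i<\theta$, the members of $\B$ that are completely separated from $\{x:(i,x)\in N\}$ form a $\pi$-base. Choose $\alpha$ such that $\D_\alpha(i)$ is this $\pi$-base for every $i<\theta$, and put $W(N,i)=\{i\}\times W_\alpha(i)$. Then Lemma \ref{criterion} applies with $U_i=\{i\}\times X$ for $i<\theta$.

Since $\theta^\lambda=\theta$, there are functions $h_\gamma:\theta\to\lambda$, for $\gamma<2^\theta$, as in Proposition \ref{independent}. Let $\mathbb{P}$ be the set of partial functions from $2^\theta$ to $\lambda$ of size at most $\lambda$. For $q\in\mathbb{P}$, the set
$$
[q]=\{i<\theta:h_\gamma(i)=q(\gamma)\text{ for all }\gamma\in\dom(q)\}
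$$
is non-empty. Call $q$ a \emph{witness} for $S\subset\theta$ if $S\cap[q']\neq\emptyset$ for every $q'\in\mathbb{P}$ that extends $q$. Call $S$ \emph{large} if it has a witness. The set $\theta$ is large. Every large set is infinite: if $q$ is a witness for it and $\gamma\notin\dom(q)$, then it meets each of the pairwise disjoint sets $[q\cup\{(\gamma,\xi)\}]$, for $\xi<\lambda$.

\vskip11pt
\noindent{\it Claim:} If $\bigcup\{A_\xi:\xi<\lambda\}$ is large, then some $A_\xi$ is large.
\vskip11pt

Suppose not, and let $q_0$ be a witness for the union. Build an increasing sequence $\langle q_\xi:\xi\leq\lambda\rangle$ in $\mathbb{P}$ with $A_\xi\cap[q_{\xi+1}]=\emptyset$. The successor step is possible because $q_\xi$ is not a witness for $A_\xi$. At limit steps take unions, which still have size at most $\lambda$. Then $q_\lambda$ extends $q_0$ and $[q_\lambda]$ misses every $A_\xi$. This contradiction proves the Claim.

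We choose the sequences $W_\alpha$ by recursion on $\alpha<2^\theta$ so that every $S_F$ is large. Assume that this holds for all finite $F\subset\alpha$. For such an $F$, the set $S_F$ is the union of the sets
$$
A(F,\xi)=\Big\{i<\theta:B_\xi\subset\bigcap_{\beta\in F}W_\beta(i)\Big\},\qquad\xi<\lambda.
$$
By the Claim there are $\xi_F<\lambda$ and a witness $q_F$ for $A(F,\xi_F)$. The domains of all these $q_F$ together have size at most $|\alpha|+\lambda<2^\theta$, so there is $\gamma<2^\theta$ that is in none of them. For each $i<\theta$ choose
$$
W_\alpha(i)\in\D_\alpha(i)\quad\text{with}\quad W_\alpha(i)\subset B_{h_\gamma(i)}.
$$
Let $F\subset\alpha$ be finite and let $q'\in\mathbb{P}$ extend $q_F\cup\{(\gamma,\xi_F)\}$. There is $i\in A(F,\xi_F)\cap[q']$. Then $h_\gamma(i)=\xi_F$, so
$$
\emptyset\neq W_\alpha(i)\subset B_{\xi_F}\subset\bigcap_{\beta\in F}W_\beta(i).
$$
Thus $i\in S_{F\cup\{\alpha\}}$. This shows that $q_F\cup\{(\gamma,\xi_F)\}$ is a witness for $S_{F\cup\{\alpha\}}$, and the recursion is complete.
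\end{proof}

For spaces of countable $\pi$-weight, countably many copies are enough by \cite{chaesmith} and \cite{vd}. We do not know whether the exponential in Theorem \ref{thmsum} is ever needed.

\begin{ques}
Does ZFC prove that $\pi w(X)\times X$ has remote points for every space $X$?
\end{ques}

\section{Strictly Positive Measures}\label{measures}

A \emph{strictly positive measure} on $X$ is a finitely additive probability measure $\mu$ on the Borel sets of $X$ that is positive on every non-empty open set. Separable spaces carry such measures. The families of open sets $\{U:\mu(U)\geq1/(n+1)\}$ show that a space with such a measure satisfies the $\sigma$-bounded chain condition. So it is natural to ask whether the space $K$ in Theorem \ref{thmproduct} can be made to carry one. We will see that this is impossible in $L$.

By Proposition \ref{maharam}, the way in which open sets intersect is governed by countable subsets of a cardinal and by the way these subsets overlap. The following property limits the possible overlaps.

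\begin{defi}
A set $S$ is \emph{tame} if one can assign to each countable $a\subset S$ a countable family $F(a)$ of countable subsets of $S$ so that, for all countable $a,b\subset S$, some member of $F(a)\cap F(b)$ contains $a\cap b$.
\end{defi}

Tameness depends only on $|S|$. It is a relative of the weak Freese-Nation property \cite{fks} and of the existence of cofinal Kurepa families \cite{todorcevic}. We verify it by the method used for those properties, which at singular cardinals is a Jensen matrix; see \cite{foremanmagidor} and \cite{fuchinosoukup}.

For a singular cardinal $\lambda$, the principle $\square_\lambda$ provides a closed unbounded set $C_\alpha\subset\alpha$ for each limit ordinal $\alpha<\lambda^+$, such that $|C_\alpha|<\lambda$ and $C_\gamma=C_\alpha\cap\gamma$ whenever $\gamma<\alpha$ is a limit point of $C_\alpha$. If $V=L$, then GCH holds and so does every $\square_\lambda$ \cite{jensen}.

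\begin{lemma}\label{tame}
Let $\kappa$ be a cardinal. Assume that $\lambda^\omega=\lambda^+$ and $\square_\lambda$ hold for every singular $\lambda\leq\kappa$ of countable cofinality. Then $\kappa$ is tame. In particular, every $\kappa<\aleph_\omega$ is tame, and if $V=L$ then every cardinal is tame.
\end{lemma}
\begin{proof}
We use induction on $\kappa$. If $\kappa\leq\omega$, let $F(a)=\{\kappa\}$. Let $\kappa>\omega$, and for each $S\in[\kappa]^{<\kappa}$ let $F_S$ witness that $S$ is tame. It is enough to assign to each countable $a\subset\kappa$ a countable family $H(a)\subset[\kappa]^{<\kappa}$ so that $a\cap b$ is always contained in a member of $H(a)\cap H(b)$. Indeed, we can then take
$$
F(a)=\bigcup\{F_S(a\cap S):S\in H(a)\}.
$$

If $\kappa$ has uncountable cofinality, let $H(a)=\{\sup(x)+1:x\subset a\}$. This family is countable because a countable set of ordinals has countable closure. The ordinal $\sup(a\cap b)+1$ contains $a\cap b$ and belongs to $H(a)\cap H(b)$.

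Now let $\kappa=\sup_n\kappa_n$, where the $\kappa_n$ form a strictly increasing sequence of infinite cardinals. Let $\{x_\alpha:\alpha<\kappa^+\}$ list the countable subsets of $\kappa$ and let the sets $C_\alpha$ be given by $\square_\kappa$. For $\alpha<\kappa^+$ and $n<\omega$ define $S(\alpha,n)\subset\kappa$ by $S(0,n)=\emptyset$, $S(\alpha+1,n)=S(\alpha,n)\cup x_\alpha$ and, for limit $\alpha$,
$$
S(\alpha,n)=\begin{cases}\bigcup\{S(\beta,n):\beta\in C_\alpha\}&\text{if }|C_\alpha|\leq\kappa_n,\\ \emptyset&\text{otherwise.}\end{cases}
$$
An induction on $\alpha$ shows that $|S(\alpha,n)|\leq\kappa_n$, that $S(\alpha,n)\subset S(\alpha,n+1)$, and that for each $\beta<\alpha$ we have $S(\beta,n)\subset S(\alpha,n)$ for all but finitely many $n$.

For countable $x\subset\kappa$ let $r(x)$ be the least $\alpha$ such that $x\subset S(\alpha,n)$ for some $n$. It exists because $x$ appears in our list. By the previous paragraph, $r(x)\leq\alpha$ if and only if $x\subset S(\alpha,n)$ for some $n$. Also, $x\subset x'$ implies $r(x)\leq r(x')$.

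The ordinal $r(x)$ never has uncountable cofinality. To see this, let $\alpha$ have uncountable cofinality and let $\emptyset\neq x\subset S(\alpha,n)$. Then $|C_\alpha|\leq\kappa_n$. As $x$ is countable, there is a limit point $\gamma<\alpha$ of $C_\alpha$ with
$$
x\subset\bigcup\{S(\beta,n):\beta\in C_\alpha\cap\gamma\}=S(\gamma,n).
$$
So $r(x)<\alpha$.

Next we show that $R(a)=\{r(x):x\subset a\}$ is countable for each countable $a\subset\kappa$. Otherwise, let $\alpha$ be the supremum of the first $\omega_1$ elements of $R(a)$. Then $\alpha<\kappa^+$ has cofinality $\omega_1$, so the sets $a_n=a\cap S(\alpha,n)$ satisfy $r(a_n)<\alpha$, and $\sup_nr(a_n)<\alpha$. But each $x\subset a$ with $r(x)<\alpha$ is contained in some $a_n$. Hence $R(a)\cap\alpha$ is bounded in $\alpha$, a contradiction.

Finally, let $H(a)=\{S(\alpha,n):\alpha\in R(a),\ n<\omega\}$. This works because $r(a\cap b)\in R(a)\cap R(b)$.
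\end{proof}

\begin{thm}\label{thmmeasure}
Assume $\dd=\cont$. Let $X$ be a non-pseudocompact space with a strictly positive measure. If $\pi w(X)$ is tame, then $\R{X}\neq\emptyset$.
\end{thm}
\begin{proof}
Let $\mu$ be the measure, let $\kappa=\pi w(X)$ and let $F$ witness that $\kappa$ is tame. Fix a $\pi$-base $\B$ of size at most $\kappa$ and apply Proposition \ref{maharam} to the algebra of sets generated by $\B$. Since $X$ is not pseudocompact, there is a locally finite family $\{U_n:n<\omega\}$ of non-empty open sets \cite[3.10.22]{eng}.

Let $N$ be nowhere dense and $n<\omega$. Take a maximal pairwise disjoint family of members of $\B$ that are completely separated from $N\cup(X-U_n)$. It is countable because $X$ is ccc, and its union is dense in $U_n$. Taking finite unions, we obtain open sets
$$
W(N,n,0)\subset W(N,n,1)\subset\cdots
$$
in our algebra, each completely separated from $N\cup(X-U_n)$, whose union is dense in $U_n$. For nowhere dense sets $N_1,\dots,N_m$ let
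$$
\Sigma(N_1,\dots,N_m)=\Big\{(n,k_1,\dots,k_m):\bigcap_{l=1}^mW(N_l,n,k_l)\neq\emptyset\Big\}.
$$

\vskip11pt
\noindent{\it Claim:} We can assign an ordinal $\xi(N)<\cont$ to each nowhere dense set $N$ so that, once the values $\xi(N_1),\dots,\xi(N_m)$ are fixed, there are only countably many possibilities for $\Sigma(N_1,\dots,N_m)$.
\vskip11pt

Fix an injection $\iota_d:d\to\omega$ for every countable $d\subset\kappa$. For each $N$ choose a countably infinite $a_N\subset\kappa$, a bijection $t_N:\omega\to a_N$ and Borel sets $D(N,n,k)\subset{}^\omega2$ such that
$$
\widehat{W(N,n,k)}=\{z\in{}^\kappa2:z\circ t_N\in D(N,n,k)\}\quad\text{for all }n,k<\omega.
$$
Let $\Phi(N)=\{\iota_d\circ t_N:d\in F(a_N)\}$, where $\iota_d\circ t_N$ has domain $t_N^\leftarrow[d]$. This is a countable set of partial functions from $\omega$ to $\omega$. So there are at most $\cont$ possibilities for the pair
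$$
\big(\langle D(N,n,k):n,k<\omega\rangle,\ \Phi(N)\big).
$$
Let $\xi(N)$ be the image of this pair under a fixed injection into $\cont$.

Given $N_1,\dots,N_m$, define an equivalence relation on $\{1,\dots,m\}\times\omega$ by letting $(l,i)\sim(l',i')$ if $t_{N_l}(i)=t_{N_{l'}}(i')$. For each $l$ and $l'$ there is $d\in F(a_{N_l})\cap F(a_{N_{l'}})$ that contains $a_{N_l}\cap a_{N_{l'}}$. Put $\varphi=\iota_d\circ t_{N_l}\in\Phi(N_l)$ and $\varphi'=\iota_d\circ t_{N_{l'}}\in\Phi(N_{l'})$. Then $(l,i)\sim(l',i')$ if and only if $\varphi(i)$ and $\varphi'(i')$ are defined and equal. Therefore the ordinals $\xi(N_l)$ leave only countably many possibilities for $\sim$.

The joint distribution of $z\circ t_{N_1},\dots,z\circ t_{N_m}$ under $\nu$ depends only on $\sim$: it is given by one independent fair coin for each equivalence class. Hence $\sim$ and the sets $D(N_l,n,k)$ determine all the numbers
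$$
\nu\Big(\bigcap_{l=1}^m\widehat{W(N_l,n,k_l)}\Big)=\mu\Big(\bigcap_{l=1}^mW(N_l,n,k_l)\Big).
$$
Since $\mu$ is strictly positive, these numbers determine $\Sigma(N_1,\dots,N_m)$. The Claim is proved.

By recursion on $\eta<\cont$ we now choose functions $f_\eta\in{}^\omega\omega$ so that the sets
$$
W(N,n)=W(N,n,f_{\xi(N)}(n))
$$
satisfy the hypothesis of Lemma \ref{criterion}. At stage $\eta$, assume that this hypothesis holds for all tuples $N_1,\dots,N_m$ in which every $\xi(N_l)$ is less than $\eta$.

Consider a tuple with $\xi(N_l)<\eta$ for $l\leq j$ and $\xi(N_l)=\eta$ for $j<l\leq m$, where $0\leq j<m$. The set
$$
A=\{n<\omega:U_n\cap W(N_1,n)\cap\dots\cap W(N_j,n)\neq\emptyset\}
$$
is infinite. For $l>j$, the open sets $W(N_l,n,k)$ increase with $k$ to a dense subset of $U_n$. So $n\in A$ if and only if there is $k$ such that
$$
\big(n,f_{\xi(N_1)}(n),\dots,f_{\xi(N_j)}(n),k,\dots,k\big)\in\Sigma(N_1,\dots,N_m).
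$$
For $n\in A$ let $g(n)$ be the least such $k$. The function $g$, including its domain $A$, is determined by the ordinals $\xi(N_l)\leq\eta$ and the set $\Sigma(N_1,\dots,N_m)$. By the Claim, at most $|\eta|+\omega$ functions $g$ arise in this way, and $|\eta|+\omega<\cont=\dd$.

For each of them define $g'\in{}^\omega\omega$ by $g'(n)=g(n')$, where $n'$ is the least element of $\dom(g)$ with $n'\geq n$. The functions $g'$ do not form a dominating family. So there is an increasing $f_\eta\in{}^\omega\omega$ that exceeds each $g'$ infinitely often. If $f_\eta(n)>g'(n)$, then $f_\eta(n')>g(n')$. Thus, for each tuple as above, $f_\eta(n)>g(n)$ for infinitely many $n\in A$. For these $n$ we have $W(N_1,n)\cap\dots\cap W(N_m,n)\neq\emptyset$.

This completes the recursion, and Lemma \ref{criterion} gives a remote point.
\end{proof}

Combining Lemma \ref{tame} and Theorem \ref{thmmeasure}, we obtain for spaces with a measure the two statements that Dow proposed for ccc spaces.

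\begin{coro}\label{coromeasure}
Let $X$ be a non-pseudocompact space with a strictly positive measure. Then $X$ has a remote point in each of the following cases:
\begin{itemize}
\item[$(a)$] CH holds (or just $\dd=\cont$) and $\pi w(X)<\aleph_\omega$,
\item[$(b)$] $V=L$.
\end{itemize}
\end{coro}

The space in Theorem \ref{thmsacks} is separable, so it carries a strictly positive measure. Together with Theorem \ref{thmproduct}, this gives the following contrast.

\begin{coro}\label{coroindependent}
The statement that every non-pseudocompact space with a strictly positive measure has a remote point is independent of ZFC. The same statement for the $\sigma$-bounded chain condition is refutable in ZFC.
\end{coro}

Square principles were used only in Lemma \ref{tame}. For the weak Freese-Nation property of complete ccc Boolean algebras, GCH alone is known to be insufficient, granted large cardinals \cite{fgss}. This suggests our last question.

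\begin{ques}
Does GCH imply that every non-pseudocompact space with a strictly positive measure has a remote point?
\end{ques}

\end{document}
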